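\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\df}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}

\title{Duality and its converse for Legendrian contact homology}
\author{Claude}
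\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets occur as the set of all Poincar\'e--Chekanov polynomials of a Legendrian knot. Over any field, with gradings in $\zz$ or in a cyclic group of even order, the only constraints are that the Euler characteristics agree and that each polynomial has the form $t+p(t)+p(t^{-1})$. For periodic gradings this form is stronger than Sabloff duality. We obtain it by showing that the duality pairing is alternating in degree zero in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Duality for linearized contact homology}

The Chekanov--Eliashberg differential graded algebra (DGA) of a Legendrian knot $K$ in the standard contact $\rr^3$ is most often studied through its linearizations. Each augmentation $\e$ gives a finite-dimensional chain complex, and the Poincar\'e polynomial $P_\e(t)$ of its homology is a \emph{Poincar\'e--Chekanov polynomial} of $K$. Chekanov's invariant is the set $\PP(K)$ of all these polynomials \cite{chv}. Every member of this set satisfies $P(-1)=tb(K)$, and Sabloff \cite{duality} proved, with coefficients in $\zz/2$, that every member satisfies
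\begin{equation}\label{eq:sabloff}
P(t)-t=P(t^{-1})-t^{-1}.
\end{equation}

Later work has followed two paths. The first explains the structure behind \eqref{eq:sabloff}. Ekholm, Etnyre and Sabloff \cite{ees} placed it in an exact sequence, which was extended to pairs of augmentations in \cite{bc,nrssz}. Legout \cite{legout}, Gorsky and Haiden \cite{gh}, Chen \cite{chen} and Ma and Sabloff \cite{ms25} lifted it to statements of Calabi--Yau type, and Kuo and Li \cite{kl} constructed a strong relative Calabi--Yau structure using sheaves.

The second path asks what can occur. Melvin and Shrestha \cite{melvin} showed that each polynomial $t+p(t)+p(t^{-1})$, where $p$ has non-negative coefficients, is the only Poincar\'e--Chekanov polynomial of some knot. They also showed that $\PP(K)$ can have any finite cardinality. There are analogues for generating families \cite{bst}, for bilinearized homology \cite{bg} and for torsion \cite{ln,bco}, all of which concern one linearization at a time. To our knowledge, it has remained open how the different polynomials of one knot are related.

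Our main result describes the range of Chekanov's invariant. Fix a field $\ff$ and an integer $d\geq 0$. Gradings lie in $\zz/2d$ and polynomials in $\zz[t^{\pm1}]/(t^{2d}-1)$, so $d=0$ is the usual $\zz$-graded theory.

\begin{thm}\label{thm:main}
A finite set $\mathcal S$ of polynomials equals $\PP(K)$ for some Legendrian knot $K$ if and only if
\begin{enumerate}
\item every element of $\mathcal S$ has the form $t+p(t)+p(t^{-1})$, where $p$ has non-negative integer coefficients, and
\item all elements of $\mathcal S$ take the same value at $t=-1$.
\end{enumerate}
The knot may be chosen independently of $\ff$.
\end{thm}

In other words, the linearizations of a knot share their Euler characteristic and are otherwise independent. For instance, every subset of $\PP(K)$ is again the invariant of a knot, and so is $\PP(K)\cup\PP(K')$ whenever $tb(K)=tb(K')$.

When $d=0$, condition (1) follows from duality and the parity of $tb$. When $d>0$ it says more, since it forces the coefficients of $1$ and of $t^d$ in $P(t)-t$ to be even. For $d=1$, equation \eqref{eq:sabloff} is vacuous, while (1) says that the even homology has even dimension and the odd homology has odd dimension. The extra information comes from the following refinement of duality.

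\begin{thm}\label{thm:alt}
For every augmentation $\e$ of a Legendrian knot, the polynomial $P_\e(t)-t$ has non-negative coefficients and is invariant under $t\mapsto t^{-1}$. Moreover, the linearized cohomology in degree $0$ carries a nondegenerate alternating bilinear form.
\end{thm}

The first assertion is the known duality, which we recover on the way to the second. If the characteristic is not $2$, the second can also be extracted from the graded symmetry of a Calabi--Yau pairing. Symmetry does not suffice in characteristic $2$, the original setting of the theory.

\subsection{Motivation from filtered complexes}

An augmentation assigns an acyclic filtered complex to each vertical line through a front, with one generator for each strand. This is the viewpoint of Morse complex sequences \cite{henry,nrssz}, and it underlies the interpretation of \eqref{eq:sabloff} as Alexander duality by Fuchs and Rutherford \cite{fr}. Theorem~\ref{thm:alt} comes from the supertrace pairing on the endomorphisms of these complexes.

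The converse rests on a different feature of the same picture. If two adjacent strands cancel in the complex, they can be cut and pulled out of the diagram without losing track of the linearized homology. Different augmentations of one knot may therefore simplify it in different ways. A familiar example is the Legendrian mirror of $9_{46}$, which can be cut open to an unlink in two ways.

We build a cable out of one strand and $s$ bundles of strands, called legs, and force every augmentation to cut away all of the legs except at most one. This gives $s+1$ states. Small unknots around parts of the cable then clasp whichever strands survive. As in \cite{melvin,bst}, each clasp contributes $t^a+t^{-a}$, and the geometry of the cable lets us prescribe the exponents separately in each state.

Section~\ref{sec:background} sets up the DGA of a front and a linearization suited to links. Section~\ref{sec:complexes} develops the cutting technique. Theorem~\ref{thm:alt} and the necessity of conditions (1) and (2) are proved in Section~\ref{sec:duality}. Section~\ref{sec:cable} constructs the cable, and Section~\ref{sec:realization} proves sufficiency.

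\section{Background notions}\label{sec:background}

\subsection{Fronts}

We represent Legendrian links by generic fronts. On a vertical line that misses the crossings and cusps, the strands are numbered from the top, and an \emph{interval} is a set of consecutive strands. Every link carries a Maslov potential $\mu$ with values in $\zz/2d$, for which the upper strand at a cusp has potential one more than the lower. The parity of $\mu$ orients the link. An \emph{eye} is a front with two cusps and no crossings. We write $\overline P(t)=P(t^{-1})$.

Four operations on fronts will be used.
\begin{itemize}
\item An \emph{exchange} of adjacent intervals $I$ and $J$ is the braid in which each strand of $I$ crosses each strand of $J$ once, with no other crossings.
\item The \emph{$N$-copy} of a front consists of $N$ nearby vertical translates. The $N$-copy of a left cusp is a stack of cusps, with upper strands $u_j$ and lower strands $l_j$, followed by one crossing of $l_j$ with $u_{j'}$ for each $j<j'$. The $u_j$ then form an interval, the \emph{upper arm}, and the $l_j$ form the \emph{lower arm}. Right cusps are similar.
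\item If adjacent strands satisfy $\mu(k)=\mu(k+1)+1$, a \emph{pinch} replaces a short stretch of them by a right cusp followed by a left cusp. It changes the number of components by $\pm1$.
\item A cusp joining two adjacent strands can be \emph{retracted} along them by a Legendrian isotopy. It passes any strand that crosses both of them. It also passes from one arm to the other in the $N$-copy of a cusp, provided that the two strands are consecutive copies.
\end{itemize}

\subsection{The Chekanov--Eliashberg DGA}

Consider a front with $n$ right cusps, and put a base point at each of them. The DGA $(\alg,\df)$ is freely generated over $\zz[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$ by the crossings and the right cusps $z_1,\dots,z_n$. Here $|\tau_i|=0$ and $|z_i|=1$. A crossing of strands $k$ and $k+1$, numbered on its left, has degree $\mu(k)-\mu(k+1)$.

We use the description of $\df$ obtained by cutting the disks of \cite{ng} along vertical lines; see \cite{sivek}, \cite[Section 7]{nrssz} and, for general fronts with signs, \cite{su}. On each vertical line, let $a_{ij}\in\alg$ count the half-disks on the left whose right edge joins strands $i<j$. These counts define a free right dg $\alg$-module $M$, with basis $v_j$ of degree $-\mu(j)$ and differential
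\[
\df v_j=-\sum_{i<j}(-1)^{\mu(i)}v_i\,a_{ij}.
\]
The module is zero at the far left. The following rules determine it on every line, and with it the differential of $\alg$. In each rule the event involves strands $k$ and $k+1$.
\begin{itemize}
\item[(L)] At a left cusp, add a direct summand with basis $v_k,v_{k+1}$ and $a_{k,k+1}=1$.
\item[(X)] At a crossing $q$, we have $\df q=a_{k,k+1}$. The module is unchanged, but $v_k,v_{k+1}$ are replaced by $v_k'=v_{k+1}+v_kq$ and $v'_{k+1}=v_k$. The new entry $a'_{k,k+1}$ is $0$.
\item[(R)] At a right cusp $z$ with base point $\tau$, we have $\df z=\tau+a_{k,k+1}$. The element $w=v_{k+1}+v_kz$ satisfies $\df w\equiv(-1)^{\mu(k)}v_k\tau$ modulo $v_1,\dots,v_{k-1}$. The new module is $M/\langle w,\df w\rangle$, with basis the images of the $v_j$ for $j\ne k,k+1$.
\end{itemize}
Explicitly, (R) changes only the entries $a_{ij}$ with $i<k$ and $j>k+1$, and it adds to them $(a_{i,k+1}+a_{ik}z)\tau^{-1}(a_{kj}+za_{k+1,j})$.

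\begin{exa}
The trefoil has a front with two stacked left cusps, three crossings $q_1,q_2,q_3$ of the middle strands, and two right cusps. The rules give $\df q_i=0$ and
\[
\df z_1=\tau_1+q_1+q_3+q_1q_2q_3,\qquad \df z_2=\tau_2-q_1-q_3-q_3q_2q_1.
\]
\end{exa}

With one base point on each component, the DGA is a Legendrian invariant up to stable tame isomorphism \cite{chv,ens}. After a change of variables, each additional base point adjoins one free central invertible generator \cite{nr}.

\subsection{Linearized contact homology}

An \emph{augmentation} is a unital ring map $\e\colon\alg\to\ff$ that is supported in degree $0\in\zz/2d$ and satisfies $\e\df=0$. It may be nonzero on crossings between different components.

An \emph{$\e$-derivation} of degree $p$ is an additive map $X\colon\alg\to\ff$, supported in degree $-p$, with $X(ab)=X(a)\e(b)+\e(a)X(b)$. The $\e$-derivations form a complex $\widetilde D$ with differential $\delta X=-(-1)^pX\df$. Those that vanish on all $\tau_i$ form a subcomplex $D$, which is dual to Chekanov's linearized complex. Thus the homology of $D$ has Poincar\'e polynomial $\overline{P_\e}$.

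\begin{defn}
Let $\Lambda$ have $c$ components and $n$ right cusps. The \emph{framed polynomial} $Q_\e$ is defined by the condition that $H_*(\widetilde D)$ has Poincar\'e polynomial $\overline{Q_\e}+n-c$. We write $\QQ(\Lambda)$ for the set of all framed polynomials of $\Lambda$.
\end{defn}

The term $n-c$ accounts for the additional base points, so $\QQ(\Lambda)$ is a Legendrian invariant. Framed polynomials add under split union, and an eye has $\QQ=\{0\}$. We will see in Section~\ref{sec:duality} that $Q_\e=P_\e-t$ for a knot.

To add a \emph{meridian} of an interval $I$, insert a left cusp directly above $I$, let its lower strand cross all of $I$ and cross back, and close it with a right cusp. The potential $\nu$ of this lower strand can be chosen freely.

\begin{lem}\label{lem:clasp}
Let $\Lambda$ be a vertical stack of eyes together with a meridian of an interval $I$. Then $\QQ(\Lambda)$ consists of the single polynomial
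\[
\sum_x\bigl(t^{\nu-\mu(x)}+t^{\mu(x)-\nu}\bigr),
\]
where $x$ runs over the strands of $I$ whose eye is not contained in $I$.
\end{lem}

\begin{proof}
Eyes contained in $I$ or disjoint from $I$ split off by retraction. At most two eyes remain, and rule (X) shows that the remaining crossings, at most four, are all cycles. Sending them to $0$ defines an augmentation. For any augmentation, the duals of the $z_i$ and $\tau_i$ span an acyclic subcomplex of $\widetilde D$, and the quotient has zero differential. Since $n=c$, the polynomial $Q_\e$ lists the degrees of the crossings.
\end{proof}

\section{The complexes of an augmentation}\label{sec:complexes}

\subsection{Intervals}

Fix an augmentation $\e$. On each vertical line, $M\otimes_\e\ff$ is a complex with a strictly upper triangular differential. An interval $I$ determines a subquotient complex. Let $h(I)$ be the total dimension of its homology, and call $I$ \emph{acyclic} if $h(I)=0$. In particular, a pair of adjacent strands is acyclic exactly when $\e(a_{k,k+1})\neq0$.

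The number $h(I)$ has the parity of the number of strands in $I$. For adjacent intervals, the long exact sequence shows that each of $h(I)$, $h(J)$ and $h(I\cup J)$ is at most the sum of the other two. Hence, for three consecutive intervals,
\begin{equation}\label{eq:middle}
h(I_1\cup I_2\cup I_3)=0\quad\Longrightarrow\quad h(I_2)\le h(I_1)+h(I_3).
\end{equation}

\begin{lem}\label{lem:intervals}\
\begin{enumerate}
\item The number $h(I)$ is unchanged by crossings and cusps that lie entirely within $I$, entirely above it or entirely below it. It is also unchanged when another strand crosses all of $I$.
\item If $I$ and $J$ are exchanged, then $h(I\cup J)=h(I)+h(J)$ on both sides of the exchange.
\item In the $N$-copy of a cusp, an interval of copies has the same value of $h$ on the two arms.
\end{enumerate}
\end{lem}

\begin{proof}
An event within $I$ changes the basis of its complex, adds an acyclic summand, or divides by an acyclic subcomplex. The other events in (1) do not change the entries $a_{ij}$ with $i,j\in I$.

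For (2), suppose that $I$ starts above $J$. Then $I$ spans a subcomplex of the complex of $I\cup J$. By (X), the basis vectors of $J$ after the exchange span a complementary subcomplex.

For (3), note that distant crossings commute in rule (X). We may therefore order the crossings so that those among the given copies lie nearest to the cusps. Just beyond these crossings, the two arms of the given copies are adjacent. Their union is acyclic by (1), since it shrinks to the empty interval. So the two arms have the same $h$. The remaining crossings preserve both values, again by (1).
\end{proof}

\subsection{Pinching}

The next lemma is a version for fronts of the surgery formulas in \cite{ehk,dr}.

\begin{lem}\label{lem:pinch}
Let $\Lambda'$ be obtained from $\Lambda$ by a pinch. The augmentations of $\Lambda'$ correspond bijectively to the augmentations of $\Lambda$ for which the pinched pair is acyclic. The correspondence preserves $h(I)$ for all intervals on lines away from the pinch. If $\Lambda'$ has more components than $\Lambda$, it also preserves the framed polynomial.
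\end{lem}

\begin{proof}
Let $z$ and $\tau$ belong to the new right cusp. We claim that $\alg(\Lambda')$ is isomorphic to $\alg(\Lambda)$ with $z$ and $\tau^{\pm1}$ adjoined, where $\df z=\tau+a_{k,k+1}$. Call an isomorphism of based dg modules \emph{triangular} if its matrix is upper triangular and its diagonal entries have the form $\pm\tau^j$.

In the notation of (R), the elements $\df w$, $w$ and $v_j$ for $j\neq k,k+1$ form a basis of $M$. Let $\sigma$ be the $\alg$-linear map that sends $\df w$ to $w$ and kills the rest of this basis. Then $\df\sigma+\sigma\df$ is a chain projection onto $\langle w,\df w\rangle$. Its kernel has basis $v_j-\sigma\df v_j$, and $\sigma\df v_j=0$ for $j<k$. We obtain a triangular isomorphism between $M$ and the module just to the right of the pinch.

A triangular isomorphism can be carried to the right, one event at a time. Left cusps cause no difficulty. At a crossing or right cusp, suppose that the isomorphism sends
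\[
\tilde v_k\mapsto v_k\alpha,\qquad \tilde v_{k+1}\mapsto v_{k+1}\beta+v_k\gamma
\]
modulo $v_1,\dots,v_{k-1}$. At a crossing, substitute $\tilde q=\alpha^{-1}(q\beta-\gamma)$. Then $\tilde v_{k+1}+\tilde v_k\tilde q$ maps to $(v_{k+1}+v_kq)\beta$ modulo the same vectors, so the isomorphism is triangular in the new bases. The substitution respects $\df$, because $\df q$ is characterized by the condition that $\df(v_{k+1}+v_kq)$ lies in the span of $v_1,\dots,v_{k-1}$.

At a right cusp $z_i$, make the same substitution for $z_i$ and set $\tilde\tau_i=\alpha^{-1}\tau_i\beta$. This respects $\df$ by the congruence in (R). The two quotient modules are related by a triangular isomorphism: include the first by the splitting constructed above, and project to the second. This proves the claim.

An augmentation of $\Lambda$ extends over $z$ and $\tau^{\pm1}$ exactly when $\e(a_{k,k+1})\neq0$, and the extension is then unique. Triangular isomorphisms preserve each $h(I)$. The duals of $z$ and $\tau$ span an acyclic subcomplex of $\widetilde D$, so $H_*(\widetilde D)$ is unchanged. Finally, $n-c$ is unchanged if the number of components increases.
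\end{proof}

\subsection{From links to knots}

It will suffice to construct links with prescribed framed polynomials.

\begin{lem}\label{lem:band}
For every Legendrian link $\Lambda$ there is a Legendrian knot $K$ such that $\QQ(K)=\QQ(\Lambda)$ over every field.
\end{lem}

\begin{proof}
We reduce the number of components by one. Draw a generic front arc from the tip of a right cusp of one component to the tip of a cusp of another. Replace the two cusps by the $2$-copy of this arc. The result is a link $\Lambda^+$ with one component fewer.

Each zigzag in the arc shifts the potential along the new band by $\pm2$. Ending the arc at a right cusp instead of a left cusp changes the parity of the total shift. We can thus arrange that the potential of $\Lambda$ extends to $\Lambda^+$, and that the arc contains at least one small zigzag.

Let $I$ be the band just to the left of that zigzag. The $2$-copy of a left cusp appears next to $I$, and its arm $J$ adjacent to $I$ then ends together with $I$ in the $2$-copy of a right cusp. Take any augmentation of $\Lambda^+$. By (L) and (X), no entries join $I$ to the new strands, so $h(I\cup J)=h(I)+h(J)$. Lemma~\ref{lem:intervals}(1) gives $h(I\cup J)=0$. Hence $I$ is always acyclic. Pinching $I$ and retracting the two cusps recovers $\Lambda$, so $\QQ(\Lambda^+)=\QQ(\Lambda)$ by Lemma~\ref{lem:pinch}.
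\end{proof}

\section{The proof of duality}\label{sec:duality}

Fix a knot $K$ and an augmentation. We may assume that the front is a plat: it has $n$ stacked left cusps, then crossings $q_1,\dots,q_m$, and then $n$ stacked right cusps. Let $D^\circ$ be the complex of $\e$-derivations of the subalgebra generated by the $q_\ell$. The restriction $\widetilde D\to D^\circ$ is a quasi-isomorphism, because the duals of the $z_i$ and $\tau_i$ cancel in its kernel.

\subsection{Structure of the linearized complex}

Between the cusps there is a single module $M$ with bases $v^0,\dots,v^m$, where $v^\ell$ is the basis just after $q_\ell$. Define one more basis by $v^{m+1}_{2i-1}=v^m_{2i-1}$ and $v^{m+1}_{2i}=v^m_{2i}+v^m_{2i-1}z_i$. The complex $C=M\otimes_\e\ff$ is acyclic, and so is $\fg=\End(C)$. In particular, every cycle in $\fg$ has supertrace zero.

Let $\fn_\ell\subset\fg$ be the subcomplex of maps that are strictly upper triangular in the basis $v^\ell$. If $q_\ell$ involves strands $k$ and $k+1$, the flags of $v^{\ell-1}$ and $v^\ell$ differ only in their $k$-th terms. So the maps in $\fn_{\ell-1}$ with vanishing $(k,k+1)$ entry coincide with the maps in $\fn_\ell$ with vanishing $(k,k+1)$ entry. Call this subcomplex $\fs_\ell$. It is complemented by the matrix units $E_\ell\in\fn_{\ell-1}$ and $E'_\ell\in\fn_\ell$ in position $(k,k+1)$.

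Let $Z$ be the quotient of $\fn_0\oplus\dots\oplus\fn_m$ that identifies the two copies of each $\fs_\ell$. The $E_\ell$ form a basis of $Z/\fn_m$, and the $E'_\ell$ form a basis of $Z/\fn_0$. Summation gives a chain map $\iota\colon Z\to\fg$ with $\str\circ\,\iota=0$.

Let $\fu\subset\fn_m$ consist of the maps whose entries $(2i-1,2i)$ all vanish. It is filtered by complexes of maps between the acyclic pairs at the right cusps, so it is acyclic. Hence $H_*(\fn_m)$ is $\ff^n$, concentrated in degree $-1$. The same holds for $H_*(\fn_0)$.

For $X\in\widetilde D$ of degree $p$, define $\nabla^\ell_X\colon M\to C$ by
\[
\nabla_X^\ell(v^\ell_ja)=(-1)^{p|v^\ell_j|}X(a)\,v_j^\ell .
\]
By the Leibniz rule, the maps
\[
\xi_\ell(X)=\nabla^\ell_X-\nabla^{\ell-1}_X,\qquad
\rho_\ell(X)=[\df,\nabla^\ell_X]-\nabla^\ell_{\delta X}
\]
are $\alg$-linear, so they are elements of $\fg$. They satisfy
\begin{equation}\label{eq:telescope}
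[\df,\xi_\ell(X)]=\xi_\ell(\delta X)+\rho_\ell(X)-\rho_{\ell-1}(X).
\end{equation}

We evaluate these maps on bases. For $\ell\le m$ we have $\xi_\ell(X)=\pm X(q_\ell)E_\ell$, with the minus sign when $p=0$. The only entries of $\xi_{m+1}(X)$ are $\pm X(z_i)$, in the positions $(2i-1,2i)$. The matrix of $\rho_\ell(X)$ in the basis $v^\ell$ is obtained, up to signs, by applying $X$ to the matrix of $\df$. Therefore $\rho_0(X)=0$ and $\rho_\ell(X)\in\fs_\ell$ for $1\le\ell\le m$. If $X\in D$, then $\rho_{m+1}(X)\in\fu$, because the entries $(2i-1,2i)$ of $\df$ in the last basis are $\pm\tau_i$.

\begin{lem}\label{lem:zeta}
The map $\zeta(X)=\sum_{\ell=1}^{m+1}\xi_\ell(X)$, with the $\ell$-th term taken in $\fn_{\ell-1}$, induces chain isomorphisms $D\cong Z/\fu$ and $D^\circ\cong Z/\fn_m$. In particular, $H_*(D)\cong H_*(Z)$.
\end{lem}

\begin{proof}
All terms of \eqref{eq:telescope} lie in $\fn_{\ell-1}$. Since $\rho_\ell(X)\in\fs_\ell$, the sum of these equations telescopes in $Z$ to $\df\zeta(X)=\zeta(\delta X)+\rho_{m+1}(X)$. So both maps are chain maps, and both carry a basis to a basis.
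\end{proof}

For $Y\in D^\circ$ and $\ell\le m$, set $\gamma_\ell(Y)=\xi_1(Y)+\dots+\xi_\ell(Y)$. For $\xi\in\fn_\ell$, define
\[
\omega(\xi,Y)=\str\bigl(\xi\,\gamma_\ell(Y)\bigr).
\]

\begin{lem}\label{lem:omega}
This formula defines a perfect pairing of complexes between $Z/\fn_0$ and $D^\circ$.
\end{lem}

\begin{proof}
A product of two elements of $\fn_\ell$ has supertrace zero. Since $\gamma_\ell-\gamma_{\ell-1}$ takes values in $\fn_{\ell-1}$, the two definitions of $\omega$ on $\fs_\ell$ agree. By \eqref{eq:telescope}, $\gamma_\ell$ is a chain map modulo $\fn_\ell$, so $\omega$ is compatible with the differentials. It vanishes on $\fn_0$. Finally, $\omega(E'_\ell,Y)$ depends only on $Y(q_1),\dots,Y(q_\ell)$, and the coefficient of $Y(q_\ell)$ is $\pm\str(E'_\ell E_\ell)=\pm1$. Thus the matrix of the pairing is triangular and invertible.
\end{proof}

\begin{lem}\label{lem:gauge}
The map $H_*(\fn_m)\to H_*(Z)$ has rank one. Moreover, $H_0(D^\circ)$ is spanned by $H_0(D)$ together with classes that pair to zero with every cycle of $Z$.
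\end{lem}

\begin{proof}
The base points cut $K$ into $n$ arcs. Let $y$ assign an element of $\ff$ to each arc. Give a crossing or right cusp the weight $y(\text{upper strand})-y(\text{lower strand})$, with the strands read on its left, and give $\tau_i$ the weight of $z_i$. The differential preserves weights. So there is a closed derivation $Y_y$ of degree $0$ that sends each generator $g$ to its weight times $\e(g)$. Since $K$ is connected, the vectors $(Y_y(\tau_i))_i$ span a subspace of $\ff^n$ of dimension $n-1$. Hence the $Y_y$ span a subspace of dimension $n-1$ in $H_0(\widetilde D)/H_0(D)$.

If the map in the statement has rank $\kappa$, then Lemma~\ref{lem:zeta} and the long exact sequence of $(Z,\fn_m)$ show that this quotient has dimension $n-\kappa$. Thus $\kappa\le1$.

Let $\theta\in\fg$ be a diagonal matrix unit in the basis $v^m$. Then $[\df,\theta]$ is a cycle in $\fn_m$. If it were the boundary of some $\eta\in Z$ of degree $0$, then $\theta-\iota\eta$ would be a cycle in $\fg$ with supertrace $\pm1$. This is impossible, so $\kappa=1$. It follows that $H_0(D)$ and the $Y_y$ span $H_0(D^\circ)$.

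Let $\Delta_\ell$ be the diagonal matrix in the basis $v^\ell$ whose entries are the values of $y$ on the strands. Rule (X) gives $\xi_\ell(Y_y)=\Delta_\ell-\Delta_{\ell-1}$. Hence $\omega(\eta,Y_y)=-\str(\iota(\eta)\Delta_0)$ for all $\eta\in Z$. The matrix $\Delta_0$ is a cycle, because the two strands at each left cusp lie on the same arc. So this supertrace vanishes when $\eta$ is a cycle.
\end{proof}

\subsection{Proof of duality}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Write $P=P_\e$. By Lemmas~\ref{lem:zeta} and \ref{lem:gauge}, the class $t^{-1}$ occurs in $\overline P$, and $H_*(D^\circ)$ has Poincar\'e polynomial $\overline P-t^{-1}+n-1$. That is,
\begin{equation}\label{eq:QP}
Q_\e=P_\e-t,
\end{equation}
and this polynomial has non-negative coefficients.

Let $\kappa'$ be the rank of $H_*(\fn_0)\to H_*(Z)$. We compute the homology of $Z/\fn_0$ from Lemma~\ref{lem:omega} and also from the long exact sequence, obtaining
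\[
P-t+n-1=\overline P-\kappa't^{-1}+n-\kappa'.
\]
Setting $t=1$ gives $\kappa'=1$, which proves \eqref{eq:sabloff}.

Now restrict $\omega$ to a bilinear form on $H_0(D)\cong H_0(Z)$. A nonzero class remains nonzero in $H_0(Z/\fn_0)$, since $H_0(\fn_0)=0$. It therefore pairs nontrivially with $H_0(D^\circ)$, and hence with $H_0(D)$ by Lemma~\ref{lem:gauge}. So the form is nondegenerate.

Let $X\in D$ be a cycle of degree $0$, and write $\xi_\ell=\xi_\ell(X)$. Since $\fu$ is acyclic, we may add an element of $\fu$ to $\xi_{m+1}$ so that $\sum\xi_\ell$ becomes a cycle in $Z$. Let $\xi$ be its image in $\fg$. The value of the form on $(X,X)$ is
\[
\str(S),\qquad\text{where } S=\sum_{\ell'<\ell}\xi_\ell\,\xi_{\ell'}.
\]
Over the ring $\ff[\lambda]/(\lambda^3)$ we have
\[
(1+\lambda\xi_{m+1})\cdots(1+\lambda\xi_1)=(1+\lambda\xi)(1+\lambda^2S).
\]
Apply the multiplicative function $\Ber$ that divides the determinant on $C_{\mathrm{even}}$ by the determinant on $C_{\mathrm{odd}}$. Each $\xi_\ell$ is nilpotent, so the left side gives $1$. Also $\Ber(1+\lambda\xi)=1$. Indeed, $\xi$ is a chain map, and by acyclicity each of $C_{\mathrm{even}}$ and $C_{\mathrm{odd}}$ is an extension built from the even cycles and the odd cycles. We conclude that
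\[
1=\Ber(1+\lambda^2S)=1+\lambda^2\str(S).
\]
Thus $\str(S)=0$, and the form is alternating.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Condition (2) holds because $P_\e(-1)=tb(K)$. By Theorem~\ref{thm:alt}, the polynomial $P_\e-t$ is symmetric, has non-negative coefficients and has even constant term. This proves (1) for $d=0$.

For $d>0$, we must also show that the coefficient of $t^d$ in $P_\e-t$ is even. A knot with an evenly graded augmentation over a field has an evenly graded normal ruling \cite{leverson}, and therefore has rotation number zero \cite{rulings}. The sum of $tb$ and the rotation number is always odd, so $tb(K)$ is odd and $P_\e(1)-1$ is even. The coefficients in degrees other than $0$ and $d$ occur in equal pairs, and the result follows.
\end{proof}

\section{The cable}\label{sec:cable}

Fix $s\ge0$ and $r\geq1$, with $r=d$ if $d>0$. The \emph{cable} is an interval consisting, from the top, of a strand $x_0$ of potential $0$ and $s$ \emph{legs} $L_1,\dots,L_s$. Each leg has strands $x_1,\dots,x_{2r}$, with $\mu(x_j)=-j$. The pairs $(x_1,x_2),\dots,(x_{2r-1},x_{2r})$ are the \emph{wires} of the leg. Set $V_i=x_0\cup L_1\cup\dots\cup L_i$.

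Consider an interval of at most $2r+1$ strands whose potentials decrease by one at each step. An entry $\e(a_{ij})$ in it can be nonzero only if $j-i\equiv1$ modulo $2d$, and the choice of $r$ then forces $j=i+1$. Consequently:
\begin{equation}\label{eq:pairs}
\text{if such an interval is acyclic, so are its pairs $(1,2),(3,4),\dots$}
\end{equation}

\subsection{Switches and filters}

Let $V$ be an interval of $N\geq 2r+1$ strands. A \emph{kink} on $V$ is the $N$-copy of the loop in the first Reidemeister move. It has three parts, from left to right. First, the $N$-copy of a left cusp appears directly above $V$. We call its upper arm the \emph{top arm} and its lower arm the \emph{outgoing arm}, and we call $V$ itself the \emph{incoming arm}. Second, the outgoing and incoming arms are exchanged. Third, the top and incoming arms end in the $N$-copy of a right cusp. The outgoing arm continues as $V$, with the same potentials.

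Between the first and second parts, let $B$ be the last $2r$ strands of the top arm, and let $A$ be the outgoing arm without its last strand. These intervals are adjacent, with $B$ above $A$.

\begin{defn}
The \emph{filter} on $V_i$ is the kink on $V_i$ in which $A$ and $B$ are exchanged twice. The \emph{switch} is the kink on an interval $(x_0,x_1,\dots,x_{2r})$ in which $A$ and $B$ are exchanged once.
\end{defn}

In the switch, write $u_0,\dots,u_{2r}$ and $l_0,\dots,l_{2r}$ for the strands leaving the left cusps. Then $B=(u_1,\dots,u_{2r})$ and $A=(l_0,\dots,l_{2r-1})$. After the exchange,
\begin{equation}\label{eq:arms}
\text{top arm}=(u_0,l_0,\dots,l_{2r-1}),\qquad
\text{outgoing arm}=(u_1,\dots,u_{2r},l_{2r}).
\end{equation}
The potentials are consistent, since $\mu(u_{j+1})=\mu(l_j)$. We refer to the positions in each arm as $x_0,\dots,x_{2r}$.

\begin{lem}\label{lem:filter}
If $h(V_{i-1})=1$ on the incoming side of the filter on $V_i$, then $h(V_i)=1$ on its outgoing side.
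\end{lem}

\begin{proof}
We work just to the right of the double exchange. By Lemma~\ref{lem:intervals}, the copy of $V_{i-1}$ in the top arm has $h=1$, the union of the top and outgoing arms is acyclic, and $h(B\cup A)=h(A)+h(B)$. So \eqref{eq:middle} gives $h(A)+h(B)\le2$. Both terms are even, so one of them vanishes. If $h(B)=0$, the top arm has $h=1$. If $h(A)=0$, the outgoing arm has $h=1$. The two arms have the same $h$, since their union is acyclic.
\end{proof}

\begin{lem}\label{lem:switch}\
\begin{enumerate}
\item If the leg $(x_1,\dots,x_{2r})$ is acyclic on the incoming side of the switch, then $A$ is acyclic. Otherwise, $B$ is acyclic.
\item Pinch the $r$ consecutive pairs of $A$ just before the exchange. The resulting tangle is Legendrian isotopic to the one in which $x_0$ runs straight through, while $(x_1,x_2),\dots,(x_{2r-1},x_{2r})$ are capped off by cusps on both sides.
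\item Pinch instead the $r$ consecutive pairs of $B$. Then, up to Legendrian isotopy, $x_{2r}$ runs straight through, while $(x_0,x_1),\dots,(x_{2r-2},x_{2r-1})$ are capped off on both sides.
\item If each outgoing end $x_j$ with $j\geq1$ is joined to the incoming end $x_j$, the switch becomes a single arc.
\end{enumerate}
\end{lem}

\begin{proof}
The interval $u_0\cup B\cup A\cup l_{2r}$ is acyclic. As in Lemma~\ref{lem:filter}, it follows that $A$ or $B$ is acyclic. By \eqref{eq:arms}, $A$ becomes the leg of the top arm, so Lemma~\ref{lem:intervals} shows that it has the same $h$ as the incoming leg. This proves (1).

For (2), each pinch produces two cusps. Retract the right-hand cusps through the exchange, which thereby disappears, and then along the top and incoming arms. They cap the wires on the incoming side. Retract the left-hand cusps from the lower arm to the upper arm. What remains at the left of the kink is a stack of left cusps joining
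\[
(u_0,u_1),\ (u_2,u_3),\ \dots,\ (u_{2r},l_{2r}).
\]
By \eqref{eq:arms}, all but the first of these cap the wires on the outgoing side. Once they are retracted, the first cusp completes a loop in the single strand $x_0$, which the first Reidemeister move removes.

For (3), the right-hand cusps retract through the exchange and cap $(x_0,x_1),\dots,(x_{2r-2},x_{2r-1})$ on the outgoing side. Retracting the left-hand cusps to the lower arm leaves left cusps joining
\[
(u_0,l_0),\ (l_1,l_2),\ \dots,\ (l_{2r-1},l_{2r}).
\]
All but the last of these cap the same pairs on the incoming side. The last completes a removable loop in $x_{2r}$.

For (4), recall that $u_j$ is joined to $l_j$. By \eqref{eq:arms}, the switch joins the incoming ends $x_0$ and $x_1$, joins incoming $x_j$ to outgoing $x_{j-2}$ for $j\geq2$, and joins the outgoing ends $x_{2r-1}$ and $x_{2r}$. After the ends are closed up, the arc that starts at incoming $x_0$ visits $x_1,x_3,\dots,x_{2r-1}$ and then $x_{2r},\dots,x_2$, and it exits at outgoing $x_0$.
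\end{proof}

\subsection{The link}\label{ssec:link}

Take the $(1+2rs)$-copy of an eye, with the cable as its upper arm. Form a link $\Lambda$ by inserting the following tangles into the upper arm, from left to right.
\begin{enumerate}
\item[(a)] The filters on $V_1,\dots,V_s$, in this order.
\item[(b)] An exchange of $L_1$ with $L_2\cup\dots\cup L_s$, then of $L_2$ with $L_3\cup\dots\cup L_s$, and so on, followed by exchanges of legs that restore the original order.
\item[(c)] For $i=1,\dots,s$ in turn: an exchange that brings $L_i$ directly below $x_0$, a switch on $x_0\cup L_i$, and an exchange that returns $L_i$ to its place.
\item[(d)] A sequence of meridians, each of one of the following two types.
\end{enumerate}

A meridian of \emph{type I} is specified by its potential $\nu$ and by integers $0\le m_1,\dots,m_s\le r$. Exchange wires of different legs, keeping the order within each leg, until $x_0$ and the first $m_i$ wires of each $L_i$ form an interval. Add a meridian of this interval, and restore the order by further such exchanges. We set $m_0=0$.

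A meridian of \emph{type II} is specified by its potential $\nu$, a leg $L_i$ and an integer $1\le m\le r$. It is a meridian of the first $m$ wires of $L_i$.

By Lemma~\ref{lem:switch}(4), the complement of the meridians in $\Lambda$ is a knot.

\section{The proof of the converse}\label{sec:realization}

\subsection{The states}

For $0\le i\le s$, define a link $\Lambda_i$ by pinching the pairs of $B$ in the switch of $L_i$ and the pairs of $A$ in every other switch. For $i=0$, we pinch the pairs of $A$ in all switches. Each $\Lambda_i$ is obtained from $\Lambda$ by $rs$ pinches.

\begin{lem}\label{lem:states}
For every augmentation of $\Lambda$, there is an index $i$ such that all the pairs pinched in forming $\Lambda_i$ are acyclic.
\end{lem}

\begin{proof}
We have $h(V_0)=1$, so Lemma~\ref{lem:filter} gives $h(V_s)=1$ after the filters. Hence $h(L_1\cup\dots\cup L_s)\le2$. Applying Lemma~\ref{lem:intervals}(2) to the exchanges in (b), we find that
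\[
h(L_1)+\dots+h(L_s)\le2.
\]
Each term is even, so at most one leg fails to be acyclic. Let $i$ be its index, or let $i=0$ if there is none. By Lemma~\ref{lem:intervals}(1), each leg keeps its value of $h$ until it reaches its own switch. The result now follows from Lemma~\ref{lem:switch}(1) and \eqref{eq:pairs}.
\end{proof}

\begin{lem}\label{lem:simplify}
Up to Legendrian isotopy, $\Lambda_i$ is the split union of some eyes with the following link.
\begin{itemize}
\item If $i>0$, it is a stack of eyes $O_0,\dots,O_r$, where $O_j$ has strands $x_{2j}$ and $x_{2j+1}$ of potentials $-2j$ and $-2j-1$. Each type I meridian becomes a meridian of $(x_0,\dots,x_{2m_i})$. Each type II meridian of $L_i$ becomes a meridian of $(x_1,\dots,x_{2m})$.
\item If $i=0$, it is a single eye $O_0$ with upper strand $x_0$. Each type I meridian becomes a meridian of $x_0$.
\end{itemize}
The remaining meridians are among the split eyes. The link $\Lambda_i$ has $rs$ more components than $\Lambda$.
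\end{lem}

\begin{proof}
First simplify all the switches by Lemma~\ref{lem:switch}. For $j\neq i$, the wires of $L_j$ are now capped on both sides of its switch. Retract the outgoing caps forward, all the way around the cable.

We check that nothing obstructs this. Every strand that meets a wire in (b), (c) or (d) crosses both of its strands. The wires are consecutive copies in all the multiple cusps that they enter. In the filter on $V_{j'}$ with $j'>j$, each wire of $L_j$ on the outgoing arm lies entirely in $A$. In the filter on $V_j$, the caps arrive along the incoming arm and then travel along the top arm, where the wires make up $B$. Retracting all of them through the double exchange removes it, and the caps can then continue. Each wire of $L_j$ thus shrinks to a small split eye.

Do this for every $j\neq i$, and remove any loops that are left in the single strand $x_0$. This settles the case $i=0$.

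If $i>0$, the cable now consists of $x_0$ and $L_i$, and the pairs $(x_0,x_1),\dots,(x_{2r-2},x_{2r-1})$ are capped on both sides of the switch. Retract the incoming caps backward. The only exchange that remains is the double exchange in the filter on $V_i$. The caps reach it along the outgoing arm, where their pairs make up $A$, so it disappears as they pass. Continue around the lower arm of the original eye, and stop just to the right of the meridians. The pairs have become $O_0,\dots,O_{r-1}$. After its loops are removed, the strand $x_{2r}$ is the upper strand of an eye $O_r$.

In both cases, the complement of the meridians has $1+rs$ components.
\end{proof}

\begin{prop}\label{prop:compute}
We have $\QQ(\Lambda)=\{\,f_i+\overline{f_i} : 0\le i\le s\,\}$, where
\[
f_i=\sum_{\text{\rm type I}}t^{\nu+2m_i}+\sum_{\text{\rm type II on }L_i}\bigl(t^{\nu+1}+t^{\nu+2m}\bigr).
\]
The second sum is empty for $i=0$.
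\end{prop}

\begin{proof}
By the count in Lemma~\ref{lem:simplify}, each of the $rs$ pinches leading to $\Lambda_i$ increases the number of components. Lemmas~\ref{lem:pinch} and \ref{lem:states} therefore give $\QQ(\Lambda)=\bigcup_i\QQ(\Lambda_i)$. We compute $\QQ(\Lambda_i)$ from the front in Lemma~\ref{lem:simplify}.

We claim that, for every augmentation, each $O_j$ is acyclic on every line between consecutive meridians. This holds to the left of the first meridian by (L). Suppose that it holds to the left of a meridian of an interval $I$ whose last strand is $x_{2m}$. By Lemma~\ref{lem:intervals}(1), the meridian preserves $h$ for intervals that are contained in $I$, contain $I$, or are disjoint from $I$. This covers every eye except $O_m$ and, for type II, $O_0$.

For type II, on the left of the meridian we have $h(x_0\cup I)=1$. There $I$ is not acyclic, because the nonzero entry joining $x_0$ and $x_1$ forces the entry joining $x_1$ and $x_2$ to vanish. Both facts persist on the right, so $x_0$ is not a direct summand of $x_0\cup I$ there. For degree reasons it can be joined only to $x_1$, so $O_0$ is acyclic. For both types, $O_0\cup\dots\cup O_m$ and $O_0,\dots,O_{m-1}$ are now known to be acyclic on the right, and hence so is $O_m$. This proves the claim.

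We may therefore pinch every $O_j$ between every two consecutive meridians. Each of these pinches adds a component, so $\QQ$ does not change. The result is a split union of stacks of eyes, each with at most one meridian. Lemma~\ref{lem:clasp} now gives $\QQ(\Lambda_i)=\{f_i+\overline{f_i}\}$.
\end{proof}

\subsection{Proof of realization}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
The empty set is realized by a stabilized knot with rotation number zero. Otherwise, write
\[
\mathcal S=\{\,t+p_i+\overline{p_i}:0\le i\le s\,\},
\]
where the $p_i$ have non-negative coefficients and non-negative exponents. By condition (2), $p_i(-1)$ is independent of $i$. Number the polynomials so that $p_0(1)$ is as small as possible.

Regard each $p_i$ as a sum of monomials $t^a$. Compared with $p_0$, each $p_i$ has the same non-negative excess of monomials of even degree as of odd degree. We can therefore write
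\[
p_i=\sum_{j=1}^{p_0(1)}t^{a_{ij}}+\sum_{(a,b)\in R_i}\bigl(t^a+t^b\bigr).
\]
Here $a_{ij}\equiv a_{0j}$ modulo $2$, each $R_i$ is a list of pairs with $a+b$ odd, and $R_0$ is empty.

Choose the meridians of $\Lambda$ as follows.
\begin{itemize}
\item For each $j$, take a meridian of type I with $\nu=-a_{0j}$ and with $2m_i=a_{0j}+a_{ij}$ for $i\geq1$.
\item For each $(a,b)\in R_i$, take a meridian of type II on $L_i$ with $\nu=-a-1$ and $2m=a+b+1$.
\end{itemize}
If $d=0$, take $r$ large enough to accommodate these values. If $d>0$, reduce the $m_i$ and $m$ modulo $d$ into the range from $1$ to $r=d$.

The $j$-th meridian of type I contributes $t^{-a_{0j}}$ to $f_0$ and $t^{a_{ij}}$ to $f_i$ for $i\geq1$. The meridian for $(a,b)\in R_i$ contributes $t^{-a}+t^b$ to $f_i$ and nothing to the other polynomials. Hence $f_i+\overline{f_i}=p_i+\overline{p_i}$ for all $i$.

By Proposition~\ref{prop:compute} and Lemma~\ref{lem:band}, there is a knot $K$ with $\QQ(K)=\{p_i+\overline{p_i}:0\le i\le s\}$. Equation \eqref{eq:QP} then gives $\PP(K)=\mathcal S$. No step of the construction depends on $\ff$.
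\end{proof}

\begin{exa}
Chekanov distinguished his two $5_2$ knots by their polynomials $t+2$ and $t+t^2+t^{-2}$. Take $s=r=1$ and a single meridian of type I around all three strands of the cable, with $\nu=0$. In $\Lambda_0$ it clasps $x_0$, and in $\Lambda_1$ it clasps $x_2$. We obtain one knot whose Poincar\'e--Chekanov polynomials are exactly these two.
\end{exa}

\begin{rem}
Theorem~\ref{thm:main} does not cover gradings of odd period, which include the ungraded theory, and it says nothing about torsion over $\zz$. We also make no claim that the knots constructed here are prime.
\end{rem}

\end{document}
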